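\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\newtheorem*{theo1}{Theorem 1.7}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Uniqueness of Gotzmann sets in Clements--Lindstr\"om rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R=K[x_1,\dots,x_n]/(x_1^{k_1+1},\dots,x_n^{k_n+1})$, where $1\le k_1\le\dots\le k_n\le\infty$. A set of monomials of degree $d$ in $R$ is Gotzmann if it has as few multiples of degree $d+1$ as its size permits. For every such ring, we determine all pairs $(d,a)$ for which the lexsegment is the only Gotzmann set of degree $d$ and size $a$, up to the permutations of the variables which preserve $R$. The theorems of Murai for the polynomial ring and of F\"uredi--Griggs and M\"ors for squarefree monomials are the two extreme cases. We also extend Staal's criterion for the uniqueness of a strongly stable ideal to these rings.
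\end{abstract}

\section*{Introduction}

Let $K$ be a field, let $1\le k_1\le\dots\le k_n\le\infty$, and let
\[
R=K[x_1,\dots,x_n]/(x_1^{k_1+1},\dots,x_n^{k_n+1}),
\]
where $x_i^\infty=0$. Write $M^d$ for the set of nonzero monomials of $R$ of degree $d$. For $V\subset M^d$, write $MV$ for the set of nonzero products $x_iv$ with $v\in V$. We identify a monomial with its exponent vector $v=(v_1,\dots,v_n)$. Its degree is denoted by $|v|$, and the unit vectors by $e_1,\dots,e_n$. We write $v<v'$ if $v_i<v_i'$ at the first index where the two vectors differ. The \textit{lexsegment} $\Lex(d,a)$ consists of the $a$ largest elements of $M^d$.

\begin{theo}[Clements--Lindstr\"om \cite{CL}]
If $V\subset M^d$ and $|V|=a$, then $|MV|\ge|M\Lex(d,a)|$. Moreover, $M\Lex(d,a)$ is a lexsegment.
\end{theo}

We call $V$ \textit{Gotzmann} if equality holds. We call $V$ \textit{strongly stable} if $v+e_i-e_j\in V$ whenever $v\in V$, $i<j$ and $v+e_i-e_j\in M^d$. We write $V\sim V'$ if $V'=\pi(V)$ for a permutation $\pi$ of the variables with $k_{\pi(i)}=k_i$ for all $i$.

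For the polynomial ring, Murai \cite[Theorem 1.6]{Mu} determined the sizes for which all Gotzmann sets with greatest common divisor $1$ are equivalent to the lexsegment. The purpose of this paper is to solve the same problem for all exponents $k_1,\dots,k_n$, all degrees and all sizes.

Fix $d$ and $0<a<|M^d|$, and put $L=\Lex(d,a)$. Replace every infinite $k_i$ by one common integer, larger than $d$ and than all the finite $k_j$. This changes neither $M^d$, $M^{d+1}$ nor $\sim$, so from now on all $k_i$ are finite. Put
\[
\kappa_i=k_{i+1}+\dots+k_n,\qquad v^*=(k_1-v_1,\dots,k_n-v_n).
\]
Let $p$ be the smallest element of $L$. Let $m$ be the first index at which $p$ differs from the largest element of $M^d\setminus L$. We call $a$ a \textit{jump number} if $|M\Lex(d,a+1)|>|ML|$. This is equivalent to $p_{m+1}+\dots+p_n\le\kappa_m-2$, and it always holds if $k_n$ was infinite and its replacement is large. For a jump number, let $q$ be the largest element of $M^{d+1}\setminus ML$.

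The answer involves three conditions. The first two will be applied to $u=q$ and to $u=p^*$.

\begin{itemize}
\item[(A)] There are $j<l$ with $u_l>0$ and $u_i=0$ for $j<i<l$, such that one of the following holds:
\begin{itemize}
\item[(A1)] $u_j>0$ and $u_j+u_l\le k_j$;
\item[(A2)] $u_j=0$ and $u_l\le k_j<k_l$;
\item[(A3)] $u_j=0$ and $u_{j+1}+\dots+u_n\le k_j<k_n$.
\end{itemize}
\item[(B)] There are $j<i\le m$ with $u_j<k_j$, with $u_i+\dots+u_n>\kappa_i$, and with
\[
2\le u_{j+1}+\dots+u_{i-1}\le k_i-u_i+1 .
\]
\item[(C)] There are $i,j\le m$ with $p_i>0$, with $q_j<k_j$, and with
\[
d-k_n<1+\sum_{l\le j}q_l<\sum_{l\le i}p_l-1+\sum_{i<l<n}k_l\le d .
\]
\end{itemize}

\begin{theo1}
Let $0<a<|M^d|$, and consider the Gotzmann sets $V\subset M^d$ with $|V|=a$.
\begin{itemize}
\item[(i)] Let $a$ be a jump number. Then $L$ is the only strongly stable one if and only if {\rm(C)} fails and {\rm(B)} fails for both $q$ and $p^*$.
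\item[(ii)] Let $a$ be a jump number. Then all of them satisfy $V\sim L$ if and only if {\rm(C)} fails and {\rm(A)} and {\rm(B)} fail for both $q$ and $p^*$.
\item[(iii)] Suppose that $a$ is not a jump number. Then all of them satisfy $V\sim L$ if and only if either $k_1=k_n$ and $d=\kappa_0-1$, or $k_n=1$ and $a=\binom r{n-d}-1$ for some $n-d<r\le n$.
\end{itemize}
\end{theo1}

Parts (ii) and (iii) together cover every case, since $a=0$ and $a=|M^d|$ are trivial. Part (i) is a step in the proof, and we establish it only for jump numbers.

The closest earlier results concern the two extreme rings. Besides Murai's theorem, there is the following result of F\"uredi and Griggs \cite{FG} and M\"ors \cite{Mo}, in the formulation of Serra and Vena \cite{SV}. If $k_n=1$, then uniqueness holds exactly when $a$ is a jump number or $a=\binom r{n-d}-1$ with $n-d<r\le n$. We reprove this for jump numbers. For the other numbers we quote it in part (iii). For the polynomial ring, part (i) is a theorem of Staal \cite[Theorem 1.1]{St}.

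Further classification results in these two rings appear in \cite{HM,MH,SV}. Pir and Sezer \cite{PS} related the Gotzmann sets modulo a single pure power to those of the polynomial ring. One obstacle for general exponents is that Gotzmann's persistence theorem fails; see \cite{Ga} and the discussion in \cite{Ku}. Our proof does not use persistence. It uses the compression method of \cite{CL}, together with inequalities of the type of Green's restriction theorem (compare \cite{Ga}), which we prove directly. The examples attached to (A) extend those of \cite{Mu}, and are close to Mermin's lexlike sequences \cite{Me}.

Section 1 contains the proof. In Section 2 we recover the earlier theorems and give examples.

\section{Proof of Theorem \ref{main}}

We work with the monomials outside a Gotzmann set. Let $P^i=\prod_{j\le i}\{0,\dots,k_j\}$ and $P=P^n$, so that $P^0$ is a point. For a set $D$ of vectors, $D_t$ is its part of degree $t$, and $\Delta D$ is the set of nonnegative vectors $v-e_j$ with $v\in D$. All intervals are intervals of integers.

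An \textit{order ideal on} $[r,s]$ is a set $D$ of vectors with degrees in $[r,s]$ such that $\Delta D_t\subset D_{t-1}$ for $r<t\le s$. It is \textit{shifted} if it contains $v-e_j+e_l$ whenever $v\in D$, $j<l$ and this vector lies in the box. The Clements--Lindstr\"om theorem says that $D$ remains an order ideal when each $D_t$ is replaced by the $|D_t|$ smallest vectors of degree $t$. In any box, if $|z|=t$, then
\begin{equation}\label{shadow}
\Delta\{v: |v|=t,\ v\le z\}=\{v:|v|=t-1,\ v\le z\}.
\end{equation}
Indeed, suppose that $v<z$ has degree $t-1$ and first differs from $z$ at $j$. Raise a coordinate after the $j$th if possible, and the $j$th otherwise. The result is at most $z$.

A \textit{cut} of $P^i$ is an initial segment for $<$, all degrees being taken together. It is a shifted order ideal. Its maximal elements under divisibility are its \textit{corners}. The minimal elements of its complement are its \textit{generators}. Put
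\begin{gather*}
w=(p_1,\dots,p_m,0,\dots,0),\qquad w^i=(w_1,\dots,w_i),\\
\Lambda^i=\{v\in P^i:v<w^i\},\qquad \Lambda^i_+=\Lambda^i\cup\{w^i\},\qquad\Lambda=\Lambda^n .
\end{gather*}

The largest element $p'$ of $M^d\setminus L$ begins with $(w_1,\dots,w_{m-1},w_m-1)$. Hence $w_m\ge1$, $m<n$, $0\le d-|w|\le\kappa_m-1$ and $L=P_d\setminus\Lambda$. The generators of $\Lambda$ have degree at most $|w|\le d$, so $ML=P_{d+1}\setminus\Lambda$. The vector $p'$ has a multiple in $\Lambda_{d+1}$ exactly when $d-|w|\le\kappa_m-2$. This is the description of jump numbers given in the Introduction.

\textit{Until Theorem \ref{main}, we assume that $a$ is a jump number.} Then $q$ begins with $(w_1,\dots,w_{m-1},w_m-1)$, and its remaining coordinates are filled greedily from the left, with sum $d+2-|w|\ge2$. By \eqref{shadow} we have $\Delta\Lambda_{d+1}=\Lambda_d$.

Put $T=\Lambda_d\cup\Lambda_{d+1}$. An order ideal $X\subset P$ on $[d,d+1]$ is \textit{tight} if $|X_d|=|T_d|$ and $|X_{d+1}|=|T_{d+1}|$. By the Clements--Lindstr\"om theorem, every tight set satisfies $\Delta X_{d+1}=X_d$, and
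\[
V\longmapsto(P_d\setminus V)\cup(P_{d+1}\setminus MV)
\]
is a bijection from the Gotzmann sets of size $a$ onto the tight sets. Strongly stable sets correspond to shifted sets, and $L$ corresponds to $T$.

By \textit{duality} we mean taking complements and then applying $v\mapsto v^*$. It preserves order ideals, cuts, shiftedness and $\sim$, and it interchanges corners and generators. It turns our problem into the problem for a jump number in degree $\kappa_0-d-1$. There $m$ is the same, and $(p,q)$ is replaced by $(q^*,p^*)$. For $i<m$ it interchanges the roles of $\Lambda^i$ and $\Lambda^i_+$.

The generators of $\Lambda^{n-1}$ are the vectors $(q_1,\dots,q_{j-1},q_j+1,0,\dots,0)$ with $j\le m$ and $q_j<k_j$. Its corners are the vectors $(p_1,\dots,p_{i-1},p_i-1,k_{i+1},\dots,k_{n-1})$ with $i\le m$ and $p_i>0$. For $i\le m$, the generators of $\Lambda^{i-1}$ are $w^{i-1}$ and the vectors $(w_1,\dots,w_{j-1},w_j+1,0,\dots,0)$ with $w_j<k_j$ and $w_{j+1}+\dots+w_{i-1}>0$. So two of our conditions can be restated as follows.
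\begin{itemize}
\item (B) holds for $q$ if and only if, for some $i\le m$, we have $|w^{i-1}|\le d-\kappa_i$ and $\Lambda^{i-1}$ has a generator $g$ with $1\le|w^{i-1}|-|g|\le k_i-q_i$.
\item (C) holds if and only if $\Lambda^{n-1}$ has a generator $g$ and a corner $h$ with $d-k_n<|g|<|h|\le d$. In particular, (C) is self-dual.
\end{itemize}

\begin{lemma}\label{sign}
Let $D\subset P^i$ be an order ideal on $[r,s]$, let $\Gamma$ be a cut, and put $\delta_t=|D_t|-|\Gamma_t|$. Let $r\le t<t'\le s$.
\begin{itemize}
\item[(i)] It is impossible that $\delta_t<0<\delta_{t'}$.
\item[(ii)] If $\delta_t\le0<\delta_{t'}$, then $\Gamma$ has a generator with degree in $(t,t']$.
\item[(iii)] If $\delta_t<0\le\delta_{t'}$, then $\Gamma$ has a corner with degree in $[t,t')$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that each level of $D$ is an initial segment. Suppose that $\delta_{t'}>0$, and take $z\in D_{t'}\setminus\Gamma$. Repeated use of \eqref{shadow} gives $D_t\supset\Gamma_t$, which proves (i). If also $\delta_t\le0$, then $D_t=\Gamma_t$, so every divisor of $z$ of degree at most $t$ lies in $\Gamma$. A generator dividing $z$ is then as required in (ii). Part (iii) is dual to (ii).
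\end{proof}

Write $P^i=P^{i-1}\times[0,k]$ with $k=k_i$, and let $D\subset P^i$ be an order ideal on $[r,s]$. For $z\in P^{i-1}$ with $r-k\le|z|\le s$, the \textit{row} $z$ consists of the vectors $(z,y)$ with degree in $[r,s]$. Let $E(D)$ be the set of rows contained in $D$, and $E^+(D)$ the set of rows meeting $D$. A row \textit{breaks at} $t$ if it has an element of degree $t-1$ in $D$ and an element of degree $t$ outside $D$. Let $b_t(D)$ be the number of such rows.

\begin{lemma}\label{rows}
Let $D\subset P^i$ be a shifted order ideal on $[r,s]$.
\begin{itemize}
\item[(i)] $E(D)$ and $E^+(D)$ are shifted order ideals on $[r-k,s]$.
\item[(ii)] Let $\Gamma$ be the part of a cut in degrees $[r,s]$. Suppose that $r<t\le s$, $|D_t|=|\Gamma_t|$ and $|D_{t-1}|=|\Gamma_{t-1}|$. Then
\begin{equation}\label{three}
\begin{split}
b_t(\Gamma)=b_t(D)&+\bigl(|E^+(\Gamma)_t|-|E^+(D)_t|\bigr)\\
&+\bigl(|E(D)_{t-1-k}|-|E(\Gamma)_{t-1-k}|\bigr),
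\end{split}
\end{equation}
and all three terms on the right are nonnegative.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Shiftedness is clear. Let $z'=z-e_j$ with $|z'|\ge r-k$. If $(z,y)\in D$, then $(z',y+1)\in D$ provided $y<k$, and $(z',y)\in D$ provided $|z|+y>r$. At least one of these provisos holds, so $z\in E^+(D)$ implies $z'\in E^+(D)$. Now let $z\in E(D)$. The last element of the row $z'$ is obtained from an element of the row $z$ by the first rule if it has degree $s$, and by the second rule otherwise. Hence $z'\in E(D)$.

(ii) The elements of $D_t$ with last coordinate $0$ correspond to $E^+(D)_t$. The elements of $D_{t-1}$ with last coordinate $k$ correspond to $E(D)_{t-1-k}$. Comparing the remaining elements row by row, we get
\[
b_t(D)=\bigl(|D_{t-1}|-|E(D)_{t-1-k}|\bigr)-\bigl(|D_t|-|E^+(D)_t|\bigr).
\]
The same formula holds for $\Gamma$, and \eqref{three} follows.

Since $D$ is shifted, the projection of $D_t$ to $P^{i-1}$ is an order ideal on $[t-k,t]$. The projection of $\Gamma_t$ is the part of a cut in these degrees, and it has the same total size. By Lemma \ref{sign}(i), the former cannot be larger than the latter in the top degree, nor smaller in the bottom degree. The first assertion gives the sign of the second term in \eqref{three}. The second assertion, with $t-1$ in place of $t$, gives the sign of the third.
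\end{proof}

\begin{lemma}\label{stable}
If {\rm(C)} fails and {\rm(B)} fails for $q$ and $p^*$, then $T$ is the only shifted tight set.
\end{lemma}

\begin{proof}
Let $X$ be shifted and tight. Put $W_i=[d-\kappa_i,d+1]$. An order ideal in $P^i$ on $W_i$ \textit{matches} a cut if the two have the same size in each degree of $W_i$. Starting from $D^n=X$, we put $D^{i-1}=E(D^i)$, and we show that $D^{i-1}$ matches $\Lambda^{i-1}$.

At the $i$th stage we write $k=k_i$ and $W_i=[r,s]$, so that $W_{i-1}=[r-k,s]$. Subsets of $P^i$ are always restricted to the degrees in $W_i$. We put
\[
E=E(D^i),\qquad\epsilon_t=|E_t|-|\Lambda^{i-1}_t|,\qquad\lambda=|w^{i-1}|,
\]
and we write $\one_c(t)$ for the function equal to $1$ at $t=c$ and to $0$ elsewhere. For $i<n$ we have $s-r>k$, so the intervals $[r-k,s-k)$ and $(r,s]$ cover $W_{i-1}$. For $i\le m$, the inequalities $0\le d-|w|\le\kappa_m-2$ give
\begin{equation}\label{inside}
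r+2\le|w^i|\le s-1 .
\end{equation}

\smallskip\noindent\textbf{Step 1: $i=n$.}
No row of $T$ breaks, because $m<n$. By \eqref{three}, we have $X=E\times[0,k_n]$ and $\epsilon_{d-k_n}=\epsilon_{d+1}=0$. Also $\sum_{t=d-k_n}^d\epsilon_t=|X_d|-|T_d|=0$. If $\epsilon\ne0$, then $\epsilon_t>0>\epsilon_{t'}$ for some $t,t'\in(d-k_n,d]$, and $t<t'$ by Lemma \ref{sign}(i). Parts (ii) and (iii) of that lemma give a generator with degree in $(d-k_n,t]$ and a corner with degree in $[t',d]$. This is (C). Hence $E$ matches $\Lambda^{n-1}$.

\smallskip\noindent\textbf{Step 2: $m<i<n$.}
Again no row of $\Lambda^i$ breaks. By \eqref{three}, we have $D^i=E\times[0,k]$, and $\epsilon$ vanishes on both $(r,s]$ and $[r-k,s-k)$. So $E$ matches $\Lambda^{i-1}$.

\smallskip
For $i\le m$ we shall first establish the following statement.
\begin{itemize}
\item[$(*)$] There are a row $z\notin E$ and $b\in[0,k]$, with $|z|+b=|w^i|$, such that $E\cup\{z\}$ is a shifted order ideal,
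\[
D^i=(E\times[0,k])\cup(\{z\}\times[0,b)),
\]
$\epsilon=0$ on $[r-k,s-k)$, and $\epsilon=\one_\lambda-\one_{|z|}$ on $(r,s]$.
\end{itemize}
The last equality says that $E\cup\{z\}$ and $\Lambda^{i-1}_+$ have the same size in each degree of $(r,s]$.

\smallskip\noindent\textbf{Step 3: $(*)$ holds for $i=m$.}
Exactly one row of $\Lambda^m$ breaks, and it does so at $|w|$. So exactly one term on the right of \eqref{three} equals $1$ when $t=|w|$, and all terms vanish for the other $t$. If the nonzero term is $b_t(D^m)$, then $(*)$ holds, with $z$ the broken row.

Otherwise $D^m=E\times[0,k]$, and by duality we may assume that the nonzero term is the third. Then $\epsilon=\one_\lambda$ on $(r,s]$, and $\epsilon=\one_{|w|-1-k}$ on $[r-k,s-k)$. Comparing $D^m$ with $\Lambda^m$ in degree $|w|$ gives $\sum_{t=|w|-k}^{|w|}\epsilon_t=0$. Hence $\epsilon_\lambda=0$, and so $\lambda\le r$. By \eqref{inside} we may apply Lemma \ref{sign}(ii) in degrees $|w|-2-k$ and $|w|-1-k$. It gives a generator $g$ of $\Lambda^{m-1}$ with $\lambda-|g|=k+1-w_m=k-q_m\ge1$. This is (B) for $q$, a contradiction.

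\smallskip\noindent\textbf{Step 4: if $(*)$ holds at a stage $i\le m$, then $|z|=\lambda$.}
Suppose not. Then neither $\lambda$ nor $|z|$ lies in $(r,s-k)$, where both formulas for $\epsilon$ apply. Comparing $D^i$ with $\Lambda^i$ in degree $s$ gives $\sum_{t=s-k}^s\epsilon_t=0$. Thus $\lambda$ and $|z|$ are either both at most $r$ or both at least $s-k$.

These two cases are dual, so assume the first. Then $\epsilon=0$ on all of $W_{i-1}$. Compared with $\Lambda_+^{i-1}$, the order ideal $E\cup\{z\}$ is smaller in degree $\lambda$ and larger in degree $|z|$. Lemma \ref{sign}(i) gives $|z|<\lambda$. Compared with $\Lambda^{i-1}$, it is larger in degree $|z|$ and has the same size in degree $|z|-1$, which lies in $W_{i-1}$ by \eqref{inside}. By Lemma \ref{sign}(ii), $\Lambda^{i-1}$ has a generator of degree $|z|$. Since $1\le\lambda-|z|=b-w_i\le k-q_i$, this is (B) for $q$, a contradiction.

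It follows that $b=w_i$, that $E$ matches $\Lambda^{i-1}$, and that $E\cup\{z\}$ matches $\Lambda_+^{i-1}$.

\smallskip\noindent\textbf{Step 5: $(*)$ holds for $i<m$.}
Step 4 at the previous stage provides shifted order ideals $D^i$ and $D_+^i=D^i\cup\{(z,b)\}$ which match $\Lambda^i$ and $\Lambda_+^i$. Here $|z|+b=|w^i|$. The cut $\Lambda^i$ can break only at $|w^i|$, and $\Lambda^i_+$ only at $|w^i|+1$. So all terms of \eqref{three} vanish for $D^i$ when $t\ne|w^i|$, and for $D_+^i$ when $t\ne|w^i|+1$.

Rows other than $z$ are the same in $D^i$ and $D^i_+$, and therefore never break. Hence $D^i$ has the form required in $(*)$, and $E^+(D_+^i)=E\cup\{z\}$. The vanishing of the third term for $D^i$, and of the second term for $D^i_+$, gives the two formulas for $\epsilon$, except for one value of $t$ in each. At that value we use the other order ideal. This is allowed because $D^i$ and $D^i_+$ agree in degrees $|w^i|\pm1$, as do $\Lambda^i$ and $\Lambda^i_+$.

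\smallskip
Steps 3--5 bring us down to $D^0=\emptyset=\Lambda^0$, with added point $w^0$. Now go back up. If $D^{i-1}=\Lambda^{i-1}$ and $z=w^{i-1}$, then $(*)$ and $b=w_i$ give $D^i=\Lambda^i$ and $(z,b)=w^i$. Thus $D^m=\Lambda^m$, and Steps 1 and 2 give $X=T$.
\end{proof}

We turn to tight sets which are not shifted. For $j\le m$ and $l>j$, put
\[
\mu_{jl}=\max\{v_l:\ v\in T,\ (v_1,\dots,v_j)=(q_1,\dots,q_j)\}.
\]

\begin{lemma}\label{mu}
Condition {\rm(A)} holds for $q$ if and only if there are $j\le m$ and $l>j$ such that $1\le\mu_{jl}\le k_j-q_j$, and $q_j>0$ or $k_j<k_l$. If $q_j>0$, one may take for $l$ the first index after $j$ with $q_l>0$.
\end{lemma}

\begin{proof}
Let $l_0$ be the first index after $j$ with $q_{l_0}>0$. Since $T_{d+1}=\{v\in P_{d+1}:v\le q\}$ and $T_d=\Delta T_{d+1}$, we have $\mu_{jl}=0$ for $l<l_0$ and $\mu_{jl_0}=q_{l_0}$. For $l>l_0$ we have
\[
\mu_{jl}=\min(k_l,\ q_{j+1}+\dots+q_n)\ge q_{l_0}.
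\]
So the stated condition is (A1) if $q_j>0$. If $q_j=0$, it gives (A2) when $l=l_0$ and (A3) when $l>l_0$. Conversely, (A2) and (A3) give the stated condition with $l=l_0$ and $l=n$, respectively. Finally, (A) forces $j\le m$, since it requires $q_j<k_j$ and a nonzero later coordinate.
\end{proof}

Let $i\ne j$ and $k_i\le k_j$. An $(i,j)$-\textit{fibre} is a maximal subset of $P_d$ or of $P_{d+1}$ on which the coordinates other than the $i$th and $j$th are constant. We order it by increasing $v_i$, and we call $v_i+v_j$ its \textit{height}. A fibre is \textit{left}, or \textit{right}, for $X$ if $X$ meets it in an initial, or a final, segment. It is \textit{proper} if this intersection is neither empty nor the whole fibre.

Let $S_{ij}X$ be obtained from $X$ by replacing its part in each fibre by the initial segment of the same size. By the Clements--Lindstr\"om theorem in two variables, $S_{ij}$ takes tight sets to tight sets. If $i<j$ and $S_{ij}X\ne X$, then $S_{ij}$ increases $\sum_{v\in X}\sum_llv_l$. So repeated application of the $S_{ij}$ with $i<j$ ends with a shifted set.

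We regard $P_d\cup P_{d+1}$ as a graph, in which $v$ and $v-e_l$ are joined by an $l$-\textit{edge}. In any sub-box, a lexicographic initial segment of one level, together with its shadow, is connected. Indeed, each element $v$ other than the first shares a neighbour with an earlier element $v-e_i+e_j$. The dual statement holds for final segments. In particular, two consecutive levels of a box form a connected graph.

\begin{lemma}\label{last}
Suppose that {\rm(A)} fails for $q$ and $p^*$. If $X$ is tight, $i<j$ and $S_{ij}X=T$, then $X\sim T$.
\end{lemma}

\begin{proof}
It suffices to show that all proper fibres are left, or that $k_i=k_j$ and all are right. Proper fibres occur only if $i\le m$, and only among the vectors beginning with $w^{i-1}$. We restrict to these vectors and delete the first $i-1$ coordinates. The hypotheses are preserved, so we may assume that $i=1$. Put $k=k_1$ and $k'=k_j$.

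\smallskip\noindent\textbf{Case I: $q_1=0$.}
Then $v_1=0$ on $T$. The proper fibres correspond to the vertices of the connected set $\{v\in T:v_j\ge1\}$, and each contains one element of $X$. An element of $X_{d+1}$ with $v_1,v_j>0$ would have two divisors in a single fibre. So each element of $X=X_{d+1}\cup\Delta X_{d+1}$ has $v_1=0$ or $v_j=0$. Since $X$ is an order ideal, the same alternative holds in adjacent proper fibres, and hence in all of them. Thus either $X=T$, or $X$ is obtained from $T$ by interchanging the two coordinates and $1\le\mu_{1j}\le k$. In the latter case $k=k'$ by Lemma \ref{mu}.

\smallskip\noindent\textbf{Case II: $p_1=k$.}
This is dual to Case I.

\smallskip\noindent\textbf{Case III: $1\le q_1\le p_1<k$.}
Put $c=p_1$, and let $\Sigma$ be the set of vertices with $v_1=c$. The proper fibres are those through the vertices of
\[
U=\{v\in\Sigma\cap T:v_j\ge1\}\quad\text{and}\quad U'=\{v\in\Sigma\setminus T:v_j<k'\}.
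\]
Each of these two sets is connected or empty, and $U=\emptyset$ if $m=1$. Let $F(v)$ be the part of $X$ in the fibre through $v$, viewed as a set of pairs $(v_1,v_j)$.

Consider an edge inside $U$ or inside $U'$. If it is not a $j$-edge, then the sets $F$ at its two ends have the same size and are nested, so they are equal. Suppose it is a $j$-edge, from height $t$ to height $t-1$, with sets $F$ and $F'$. The two fibres form a path. The first end of this path has height $t$ exactly when $t\le k'$, and the last end has height $t$ exactly when $t\le k$. Comparison with $T$ shows that $|F'|-|F|$ is $0$ if $t\le k'$, and $1$ if $t>k'$. A component of $F\cup F'$ contributes $0$ to this difference if it contains an end of the path of height $t$, and $1$ otherwise. Hence there are three possibilities.
\begin{itemize}
\item \textit{Low edge}, $t\le k$: both $F$ and $F'$ are complements of intervals, and their initial parts have the same size.
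\item \textit{Middle edge}, $k<t\le k'$: both $F$ and $F'$ are initial segments.
\item \textit{High edge}, $t>k'$: the set $F$ is an interval, and $F'=\Delta F$.
\end{itemize}
In each case, being left and being right are both preserved along the edge. So each of these properties is constant on $U$, and constant on $U'$. We also obtain the following.
\begin{itemize}
\item[$(\dagger)$] If $U$ contains a $j$-edge with $t>k$ and a $j$-edge with $t\le k'$, then its fibres are all left, or $k=k'$ and they are all right. The same holds for $U'$.
\end{itemize}
Indeed, if $k<k'$, connectedness provides a middle edge. If $k=k'$, it provides a low edge and a high edge with the same set $F$ at height $k$. This set is both an interval and the complement of an interval, so it is an initial or a final segment.

If $U\ne\emptyset$, then $q_1=c$ and $\mu_{1j}\ge1$. By Lemma \ref{mu} we have $\mu_{1j}>k-c\ge1$, so $U$ contains a $j$-edge with $t>k$. The dual argument uses $p^*$ and applies also when $m=1$. It shows that if $U'\neq\emptyset$, then $U'$ contains a $j$-edge with $t\le k'$. Thus either $(\dagger)$ applies to $U$, or all its $j$-edges are high. In both cases $F(v)$ is an interval for every $v\in U$. Likewise $F(v')$ is the complement of an interval for every $v'\in U'$.

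Suppose that $U$ and $U'$ are both nonempty. Since $k'\ge2$, both meet the connected part of $\Sigma$ defined by $1\le v_j<k'$. So some edge joins a vertex $v'\in U'$ of degree $d+1$ to a vertex $v\in U$ of degree $d$. The set $F(v')$ contains an end of its fibre. For each end that it contains, $F(v)$ contains the corresponding end, because $X$ is an order ideal. But $F(v)$ is a proper interval, and so contains at most one end. Therefore the two fibres are both left or both right, and so are all proper fibres.

If in addition $k<k'$, then $U$ or $U'$ has a middle edge. Otherwise all heights in $U$ would be at least $k'$, and all heights in $U'$ at most $k$, contrary to the existence of the edge from $v'$ to $v$. So in this case all fibres are left.

It remains to treat the case where exactly one of the two sets is empty. If $m=1$ this set is $U$, and if $m\ge2$ we may assume so by duality. If $c=1$ and $k=k'$, then $U'$ has a low edge, and on it $F$ is a single point. That fibre is left or right, and we are done.

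Otherwise $k-c+1<k'$. Since (A1) fails for $q$, we have $d+1>k$. The values of $v_j$ on $\Sigma_{d+1}$ form an interval, whose maximum is $\min(k',d+1-c)\ge k-c+1$. This interval also contains a value below $k'$, because $U'$ has a $j$-edge. So some $v\in\Sigma_{d+1}$ satisfies $2\le k-c+1\le v_j<k'$. As $U=\emptyset$, both $v$ and $v-e_j$ lie in $U'$. They form a $j$-edge with $t>k$, and $(\dagger)$ finishes the proof.
\end{proof}

The next lemma shows that each of the three conditions produces a new tight set.

\begin{lemma}\label{construct}
{\rm(i)} If {\rm(A)} holds for $q$ or $p^*$, then some tight set is not equivalent to any shifted set.

{\rm(ii)} If {\rm(C)} holds, or {\rm(B)} holds for $q$ or $p^*$, then some shifted tight set is not equivalent to $T$.
\end{lemma}

\begin{proof}
By duality it is enough to treat $q$ and (C).

(i) Take $j$ and $l$ as in Lemma \ref{mu}, with $l$ as in its last sentence if $q_j>0$. Let $Y$ be the set of elements of $T$ beginning with $(q_1,\dots,q_j)$. Then $T\setminus Y$ consists of all vectors of degree $d$ or $d+1$ whose first $j$ coordinates are lexicographically smaller. Form $X$ by replacing each $v\in Y$ by
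\[
\bar v=v+v_l(e_j-e_l).
\]
This map is injective and preserves degrees, and $\bar v\in P\setminus(T\setminus Y)$. For $v\in Y_{d+1}$, every divisor of $\bar v$ of degree $d$ lies in $T\setminus Y$ or has the form $\overline{v-e_i}$ with $i>j$. So $X$ is tight.

Suppose that $X$ is equivalent to a shifted set. Then its $(j,l)$-fibres are all left, or $k_j=k_l$ and they are all right. The first is false, because $S_{jl}X=T\ne X$. In the second case we have $q_j>0$. The fibre through $q$ then meets $X$ in the vectors with $v_j\in[0,q_j)\cup\{q_j+q_l\}$, so it is not right.

(ii) Put $\sigma_i(X)=\sum_{v\in X_{d+1}}(v_i+\dots+v_n)$. We first find a tight set $X$ and an index $i$ with $\sigma_i(X)>\sigma_i(T)$.

Suppose that (C) holds, with generator $g$ and corner $h$. Since $|g|<|h|$, the set $E=(\Lambda^{n-1}\setminus\{h\})\cup\{g\}$ is an order ideal. Let $X$ be the part of $E\times[0,k_n]$ in degrees $d$ and $d+1$. The rows $g$ and $h$ each have one element in both degrees. So $X$ is tight, and $\sigma_n(X)-\sigma_n(T)=|h|-|g|>0$.

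Suppose that (B) holds, with index $i$ and generator $g$, and put $\theta=|w^{i-1}|-|g|$. In $T$, replace each vector $(w^{i-1},y,z)$, where $y$ is the $i$th coordinate, by $(g,y+\theta,z)$. The new vectors lie in $P$, since $y+\theta\le q_i+\theta\le k_i$, and they lie outside $T$. In degree $d+1$ we always have $y\ge1$, because $y+|z|>\kappa_i$. Hence lowering a coordinate of index at least $i$ in a new vector of degree $d+1$ gives another new vector. Lowering an earlier coordinate gives an unchanged element of $T$, since $g$ is a generator. So the resulting set $X$ is tight, and $\sigma_i(X)>\sigma_i(T)$.

The operations $S_{jl}$ with $j<l$ do not decrease $\sigma_i$. We therefore obtain a shifted tight set different from $T$. It remains to see that a shifted set $\pi(T)\sim T$ must equal $T$. If $\pi$ reverses a pair $j<l$, then $k_j=k_l$, and the $(j,l)$-fibres of $T$ are both left and right. So $T$ is invariant under the transposition of $j$ and $l$. Induction on the number of inversions of $\pi$ gives $\pi(T)=T$.
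\end{proof}

\begin{theorem}\label{main}
Let $0<a<|M^d|$, and consider the Gotzmann sets $V\subset M^d$ with $|V|=a$.
\begin{itemize}
\item[(i)] Let $a$ be a jump number. Then $L$ is the only strongly stable one if and only if {\rm(C)} fails and {\rm(B)} fails for both $q$ and $p^*$.
\item[(ii)] Let $a$ be a jump number. Then all of them satisfy $V\sim L$ if and only if {\rm(C)} fails and {\rm(A)} and {\rm(B)} fail for both $q$ and $p^*$.
\item[(iii)] Suppose that $a$ is not a jump number. Then all of them satisfy $V\sim L$ if and only if either $k_1=k_n$ and $d=\kappa_0-1$, or $k_n=1$ and $a=\binom r{n-d}-1$ for some $n-d<r\le n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) This follows from Lemmas \ref{stable} and \ref{construct}(ii).

(ii) Necessity follows from Lemma \ref{construct}. Conversely, suppose that all the conditions fail and that some tight set is not equivalent to $T$. By Lemma \ref{stable}, repeated compression turns it into $T$. So there are a tight set $X\not\sim T$ and $i<j$ with $S_{ij}X\sim T$. After permuting the variables, we may assume that $S_{ij}X=T$, where $k_i\le k_j$ but possibly $i>j$. If $i>j$, then $k_i=k_j$ and every fibre of $T$ is both left and right, so $X=T$. If $i<j$, then $X\sim T$ by Lemma \ref{last}. Both are contradictions.

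(iii) Put $L'=\Lex(d,a+1)=L\cup\{p'\}$. Since $ML'=ML$, the set $L'\setminus\{v\}$ is Gotzmann for every $v\in L'$. Suppose that all these sets are equivalent to $L$. The multiset of coordinates of $v^*$ is preserved by the permutations defining $\sim$. Counting the elements with a given multiset, we see that this multiset is the same for all $v\in L'$.

Since $a$ is not a jump number, $p'_n=k_n$. If $p'_j<k_j$, then $p'+e_j-e_n\in L'$, and comparison of the multisets gives $k_j-p_j'=1$. So $(p')^*$ is a vector of zeros and ones, of degree $\kappa_0-d$. Suppose that $k_n\ge2$ and that this vector has ones in two positions $j$ and $l$. Then $p'+e_j+e_l-2e_n$ belongs to $L'$ and has a different multiset, a contradiction. Hence $d=\kappa_0-1$ or $k_n=1$.

If $d=\kappa_0-1$, then $M^d=\{e_1^*,\dots,e_n^*\}$ and $|M^{d+1}|=1$, so every subset of $M^d$ is Gotzmann. As $0<a<n$, the subsets of size $a$ are all equivalent exactly when $k_1=k_n$. If $k_n=1$, the assertion is the theorem of F\"uredi--Griggs and M\"ors stated in the Introduction.
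\end{proof}

\section{Gotzmann sets of some special rings}

We first check the two extreme cases. If $k_n=1$, none of the conditions (A), (B) and (C) can hold. In (B), the inequalities would force $u_i=0$ and $u_{i+1}+\dots+u_n>\kappa_i$, and the other two conditions fail at sight. So Theorem \ref{main} gives uniqueness at every jump number, as in \cite{FG,Mo}. For the polynomial ring we obtain the following.

\begin{corollary}[Murai, Staal]\label{poly}
Let $R=K[x_1,\dots,x_n]$ and $0<a<|M^d|$. The following are equivalent:
\begin{itemize}
\item[(i)] $L=\{x_1,\dots,x_m\}M^{d-1}$;
\item[(ii)] every Gotzmann set of degree $d$ and size $a$ is equivalent to $L$;
\item[(iii)] every such set is equivalent to a strongly stable set.
\end{itemize}
Moreover, $L$ is the only strongly stable Gotzmann set of its degree and size if and only if $m\le n-2$ or $w_2+\dots+w_{n-1}\le2$.
\end{corollary}

\begin{proof}
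Take all $k_i$ equal to one integer $N>2d+2$. Then $a$ is a jump number. All coordinates of $p^*$ are at least $N-d$, so (A) and (B) fail for $p^*$. Condition (B) fails for $q$, since $|q|<N$. Condition (C) forces $i=m=n-1$, and it then says that $w_2+\dots+w_{n-1}\ge3$. This proves the last assertion.

Condition (A) holds for $q$ exactly when $q$ has two nonzero coordinates, that is, when $w\ne e_m$. Now (i) means $w=e_m$. So Theorem \ref{main} gives (i)$\Rightarrow$(ii), and Lemma \ref{construct}(i) gives (iii)$\Rightarrow$(i). The implication (ii)$\Rightarrow$(iii) is clear.
\end{proof}

By \cite[Lemma 1.5]{Mu}, the Gotzmann sets of size $a$ with greatest common divisor $1$ are the Gotzmann sets of size $a$ in the degree $d$ for which $|M^{d-1}|<a\le|M^d|$. The set in (i) has $\sum_{j=n-m}^{n-1}\binom{d-1+j}{j}$ elements. So the equivalence in Corollary \ref{poly} is Murai's theorem. The last assertion is Staal's criterion, where $w_j$ is the number of terms of degree $n-1-j$ in the Gotzmann expression of the Hilbert polynomial.

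The following examples show that none of the three conditions can be omitted.

\begin{exam}
Let $R=K[x,y,z]/(x^3,y^3,z^3)$ and $d=2$. Uniqueness holds for $a=1$ and $a=4$. It fails for $a=5$, which is not a jump number.

For $a=2$ we have $p^*=(1,1,2)$, and only (A) holds. The set $\{x^2,y^2\}$ is Gotzmann and is not equivalent to $L=\{x^2,xy\}$.

For $a=3$ we have $p=(1,0,1)$, $q=(0,2,1)$ and $m=1$, and only (C) holds. A tight set in this case consists of two cubic monomials with three quadratic divisors in all. Up to equivalence, the Gotzmann sets are therefore
\[
\{x^2,xy,xz\}\quad\text{and}\quad\{x^2,xy,y^2\}.
\]
Both are strongly stable. Thus the implication (iii)$\Rightarrow$(ii) of Corollary \ref{poly} does not extend to all Clements--Lindstr\"om rings.
\end{exam}

\begin{exam}
Let $n=4$, $k_1=\dots=k_4=2$, $d=3$ and $a=2$. Then $m=3$, $q=(2,0,0,2)$ and $p^*=(0,2,1,2)$. The only condition which holds is (B) for $p^*$, with $j=1$ and $i=3$. The two inequivalent sets
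\[
L=\{x_1^2x_2,\ x_1^2x_3\}\quad\text{and}\quad\{x_1^2x_2,\ x_1x_2^2\}
\]
each have five multiples of degree $4$.
\end{exam}

\end{document}
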